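# LARGE DEVIATIONS FOR THE RANDOM MATRIX MODELS OF THE BERCOVICI–PATA BIJECTION

Claude

*Autonomous unpublished manuscript*

Benaych-Georges and Cabanal-Duvillard attached to every $*$-infinitely divisible distribution $\mu$ a law $\mathbb P_d^\mu$ on $d\times d$ Hermitian matrices, whose spectral distribution converges to the free analogue $\Psi(\mu)$ of $\mu$. We prove that this convergence obeys a large deviation principle at speed $d$, for the Kolmogorov distance and with no assumption on $\mu$. The rate at $\Psi(\mu')$ is the relative entropy of the Lévy process of $\mu'$ with respect to that of $\mu$. We then determine the worst case: the supremum over $\mu$ of the probability of a deviation larger than $\varepsilon$ is $\exp\{-d[\varepsilon+(1-\varepsilon)\log(1-\varepsilon)]\}$, up to a power of $2+d\varepsilon^2$. A sharp Pinsker inequality for $\Psi$ follows. All these results also hold for the singular values in the non-Hermitian model $\mathbb L_d^\mu$.

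**Introduction.** The bijection $\Psi$ of Bercovici and Pata (1999) maps the $*$-infinitely divisible distributions onto the $\boxplus$-infinitely divisible ones. Let $\psi_\mu$ be the Lévy exponent of $\mu$, and let $u,v$ be independent and uniform on the unit sphere of $\mathbb C^d$. Benaych-Georges (2005) constructed a law $\mathbb P_d^\mu$ on Hermitian matrices and a law $\mathbb L_d^\mu$ on complex matrices, with respective Fourier transforms
$$A\mapsto\exp\big(d\,\mathbb E\psi_\mu(\langle u,Au\rangle)\big),\qquad A\mapsto\exp\big(d\,\mathbb E\psi_\mu(\Re\langle u,Av\rangle)\big).$$
His main results are Theorems 6.1 and 7.6 of that paper. Under $\mathbb P_d^\mu$, the spectral distribution $\mu_{M_d}$ converges weakly in probability to $\Psi(\mu)$. Under $\mathbb L_d^\mu$, with $\mu$ symmetric, so does the symmetrized distribution $\tilde\mu_{|M_d|}$ of the singular values.

The Hermitian model was found independently by Cabanal-Duvillard (2005), whose proof uses concentration of measure. Benaych-Georges and Cabanal-Duvillard (2012) proved almost sure convergence for a larger class of vectors $u$. There is a rectangular version in Benaych-Georges (2007) and a version for processes in Pérez, Pérez-Abreu and Rocha-Arteaga (2015). Houdré and Xu (2008) gave concentration inequalities for infinitely divisible random matrices. To our knowledge, the exact exponential rate of the convergence has not been determined.

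We give this rate for each $\mu$, and then uniformly in $\mu$. Write $\|\cdot\|_K$ for the Kolmogorov distance. Our first result (Theorem 4.1) is an analogue of Sanov's theorem. For every $\mu$, the measures $\mu_{M_d}$ satisfy a large deviation principle for $\|\cdot\|_K$, at speed $d$, with rate function
$$I_\mu(\Psi(\mu'))=\mathcal H(\mu'\,|\,\mu),$$
and $I_\mu=\infty$ outside the range of $\Psi$. Here $\mathcal H$ is the relative entropy per unit time of two classical Lévy processes.

Our second result (Theorem 5.1) is that
$$\log\,\sup_\mu\,\mathrm P\big(\|\mu_{M_d}-\Psi(\mu)\|_K>\varepsilon\big)=-d\,h(\varepsilon)+O\big(\log(2+d\varepsilon^2)\big),$$
where
$$h(\varepsilon)=\varepsilon+(1-\varepsilon)\log(1-\varepsilon).$$
This holds for all $d\ge1$, uniformly for $\varepsilon$ bounded away from $1$. It gives the exact exponent in the whole range $d\varepsilon^2\to\infty$, and the Poisson distribution with parameter $1$ is extremal. Note that $h(\varepsilon)\sim\varepsilon^2/2$ for small $\varepsilon$, whereas the exponent for an i.i.d. sample is $2\varepsilon^2$ [Massart (1990)]. We do not determine the best polynomial prefactor. Theorem 6.1 contains both results for $\mathbb L_d^\mu$.

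For the GUE, large deviations occur at speed $d^2$ [Ben Arous and Guionnet (1997)]. Slower speeds are known for matrices with independent entries and heavier tails [Bordenave and Caputo (2014), Bordenave, Guionnet and Male (2024)]. We follow Bordenave and Caputo in replacing the spectral distribution by an exponentially equivalent measure given by free probability. In our case this measure is the image under $\Psi$ of an "empirical" infinitely divisible distribution. The exponent $h$ comes from a separate argument, a maximum principle along two free convolution semigroups.

Section 1 contains the facts we need about $\Psi$. In Section 2 we build the matrices from a real Lévy process, and in Section 3 we study them conditionally on this process. Sections 4 and 5 prove the two theorems. Section 6 deals with the non-Hermitian model.

## 1. Preliminary results about infinitely divisible distributions.

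**1.1. Definitions and notation.** Put $\tau(t)=t/(1+t^2)$ and $\chi(t)=t^2/(1+t^2)$. The *triplet* $(\gamma,\sigma^2,L)$ of a $*$-infinitely divisible distribution $\mu$ is defined by
$$\psi_\mu(\xi)=i\gamma\xi-\frac{\sigma^2\xi^2}2+\int\big(e^{i\xi t}-1-i\xi\tau(t)\big)\,\mathrm dL(t),$$
where $L(\{0\})=0$ and $G=\sigma^2\delta_0+\chi L$ is a finite measure. The distribution $\Psi(\mu)$ has Voiculescu transform $\gamma+\int\frac{1+tz}{z-t}\,\mathrm dG(t)$. The maps $(\gamma,G)\mapsto\mu$ and $\Psi$ are homeomorphisms for the weak topologies; see Theorem 1.1 in Benaych-Georges (2005).

We say that $\mu$ is *of finite type* if $\sigma=0$ and $L$ is finite. It is then the compound Poisson distribution with jump measure $L$, shifted by $b=\gamma-\int\tau\,\mathrm dL$.

Arguments and logarithms are principal unless otherwise stated. For a probability measure $\nu$ and $z=x+i\eta$ in the upper half-plane $\mathbb C^+$, let
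$$m_\nu(z)=\int\frac{\mathrm d\nu(y)}{y-z},\qquad F_\nu(z)=-\frac1\pi\int\arg(y-z)\,\mathrm d\nu(y).$$
Thus $F_\nu$ is the harmonic extension of the distribution function of $\nu$, and
$$\pi\,\partial_xF_\nu=\Im m_\nu,\qquad\pi\,\partial_\eta F_\nu=\Re m_\nu.\tag{1}$$
We write $m^\mu=m_{\Psi(\mu)}$ and $F^\mu=F_{\Psi(\mu)}$. By the definition of the Voiculescu transform and analytic continuation, $m=m^\mu(z)$ satisfies
$$z=-\frac1m+\gamma-\sigma^2m+\int\Big(\frac t{1+tm}-\tau(t)\Big)\mathrm dL(t).\tag{2}$$
Taking imaginary parts gives
$$\sigma^2|m|^2+\int\Big|\frac{tm}{1+tm}\Big|^2\mathrm dL(t)=1-\frac{\eta|m|^2}{\Im m}<1.\tag{3}$$
In particular,
$$Q_\mu(|m^\mu(z)|)<4,\qquad\text{where }\ Q_\mu(T)=\sigma^2T^2+\int\min(1,t^2T^2)\,\mathrm dL(t).\tag{4}$$

**1.2. The distribution function and the atoms of $\Psi(\mu)$.** For $m\in\mathbb C^+$, let
$$k_m(t)=-\frac1\pi\arg(1+tm).$$
This function decreases from $1-\arg m/\pi$ to $-\arg m/\pi$, and $|k_m(t)|\le\min(1,|tm|)$. The quantity
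$$\Lambda_\mu(m)=-\frac\gamma\pi\Im m+\frac{\sigma^2}{2\pi}\Im(m^2)+\int\Big(k_m(t)+\frac{\tau(t)}\pi\Im m\Big)\mathrm dL(t)$$
is linear in the triplet of $\mu$.

LEMMA 1.1. *For $z\in\mathbb C^+$ and $m=m^\mu(z)$,*
$$F^\mu(z)=\frac1\pi\arg m+\frac1\pi\Im(zm)+\Lambda_\mu(m).\tag{5}$$
*If the triplet of $\mu_s$ is an affine function of $s$, then*
$$\partial_sF^{\mu_s}(z)=(\partial_s\Lambda_{\mu_s})(m^{\mu_s}(z)).\tag{6}$$

PROOF. Regard the right side of (5) as a function of two independent variables $z$ and $m$. Equation (2) says that its gradient in $m$ vanishes at $m^\mu(z)$. By (1), the two sides of (5) therefore have the same gradient in $z$. When $z=i\eta$ and $\eta\to\infty$, we have $zm\to-1$, and $\Lambda_\mu(m)\to0$ by dominated convergence. Both sides then tend to $1/2$, which proves (5).

By (3), the derivative in $m$ of the right side of (2) does not vanish. So the continuous function $s\mapsto m^{\mu_s}(z)$ is differentiable, and (6) follows by differentiating (5). □

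The next fact is well known.

LEMMA 1.2. *If $\mu$ is not of finite type, $\Psi(\mu)$ has no atom. Otherwise its only possible atom is $b$, with mass $(1-L(\mathbb R))_+$.*

PROOF. If $x$ has mass $p>0$, then $\eta\,m^\mu(x+i\eta)\to ip$ as $\eta\to0$. Hence (3) gives $\sigma=0$ and $L(\mathbb R)=1-p$. For $\mu$ of finite type, (2), (3) and the Cauchy–Schwarz inequality give
$$|1+(z-b)m^\mu(z)|\le L(\mathbb R)^{1/2}.$$
This forces $x=b$. It also shows that $b$ is an atom whenever $L(\mathbb R)<1$. □

**1.3. Relative entropy.** For $f\ge0$, we have
$$f\log f-f+1=\sup_{y\in\mathbb R}\big\{y(f-1)-(e^y-1-y)\big\}.\tag{7}$$
Put $\mathcal H(L'|L)=\int(f\log f-f+1)\,\mathrm dL$ if $L'=fL$, and $\mathcal H(L'|L)=\infty$ if $L'\not\ll L$. When this quantity is finite, (7) shows that $\tau(f-1)$ is $L$-integrable.

DEFINITION 1.3. Let $\mu'$ have triplet $(\gamma',\sigma'^2,L')$. If $\sigma'=\sigma$ and $\mathcal H(L'|L)<\infty$, set
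$$\mathcal H(\mu'|\mu)=\frac1{2\sigma^2}\Big(\gamma'-\gamma-\int\tau\,(f-1)\,\mathrm dL\Big)^2+\mathcal H(L'|L),$$
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. In all other cases set $\mathcal H(\mu'|\mu)=\infty$.

This is the relative entropy of the laws of the two Lévy processes on $[0,1]$, as follows from Section 33 of Sato (1999). We use only the formula.

## 2. The matrix models and the empirical distribution of a Lévy process.

Let $X$ be a Lévy process such that $X_1$ has distribution $\mu$. Let $\sigma B$ be its Brownian part, and let $x_1,x_2,\dots$ be its jumps on $[0,d]$, in order of decreasing modulus. Define $\bar\mu_d$ as the random $*$-infinitely divisible distribution with triplet $(\bar\gamma_d,\sigma^2,\bar L_d)$, where
$$\bar L_d=\frac1d\sum_i\delta_{x_i},\qquad\bar\gamma_d=\frac1d\Big(X_d-\sum_i(x_i-\tau(x_i))\Big).$$
Let $\bar\mu_d^{\,\mathrm s}$ have triplet $(0,\sigma^2,\frac1{2d}\sum_i(\delta_{x_i}+\delta_{-x_i}))$.

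Take uniform unit vectors $u_i,v_i$. Take also centered Gaussian matrices $N_d,N'_d$ with the covariances of $\sqrt d\,uu^*$ and $\sqrt d\,uv^*$ respectively. All these objects are independent, and independent of $X$.

LEMMA 2.1. *The matrix*
$$M_d=\frac{X_d}dI_d+\sigma N_d+\sum_ix_i\Big(u_iu_i^*-\frac{I_d}d\Big)\tag{8}$$
*has distribution $\mathbb P_d^\mu$. If $\mu$ is symmetric, the matrix*
$$M_d=\sigma N'_d+\sum_ix_iu_iv_i^*\tag{9}$$
*has distribution $\mathbb L_d^\mu$.*

PROOF. Given $X$, the series have independent centered terms and $\sum x_i^2<\infty$, so they converge almost surely. Put $\xi=\langle u,Au\rangle$ and $a=\mathbb E\xi=\operatorname{Tr}A/d$. Apply the exponential formula for marked Poisson processes to the jumps above a threshold, and let the threshold tend to $0$. The logarithm of the Fourier transform of (8) is found to be
$$d\Big[i\gamma a-\frac{\sigma^2}2(a^2+\operatorname{Var}\xi)+\int\big(\mathbb Ee^{it\xi}-1-ia\tau(t)\big)\mathrm dL(t)\Big]=d\,\mathbb E\psi_\mu(\xi).$$
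For (9), take $\xi=\Re\langle u,Av\rangle$ and $a=0$. □

For a pair $\mathbf g=(a,g)$, with $a$ real and $g\in L^2(L)$ bounded, define
$$S(\mathbf g)=a\frac{B_d}d+\int g\,\mathrm d(\bar L_d-L),\qquad\Gamma(\mathbf g)=\frac{a^2}2+\int(e^g-1-g)\,\mathrm dL.$$
The first integral is a compensated Poisson integral. We write $S(g)$ for $S(0,g)$. The variable
$$Z(\mathbf g)=\exp\{d[S(\mathbf g)-\Gamma(\mathbf g)]\}\tag{10}$$
has mean $1$. Under the probability with density $Z(\mathbf g)$, the process $B$ has drift $a$ on $[0,d]$, and the jumps have intensity $e^gL$ per unit time.

The Lévy–Itô decomposition gives $\bar\gamma_d-\gamma=S(\sigma,\tau)$. Consequently,
$$\Lambda_{\bar\mu_d}(m)-\Lambda_\mu(m)=S(\mathbf k_m),\qquad\text{where }\ \mathbf k_m=\Big(-\frac\sigma\pi\Im m,\ k_m\Big).\tag{11}$$
We use the version of $S(\mathbf k_m)$ given by the left side, which is continuous in $m$.

## 3. Approximation of the spectral distribution when the Lévy process is fixed.

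**3.1. Statement of the result, preliminaries for the proof.** In this section all constants are absolute, and $\ell=\log(2d)$.

PROPOSITION 3.1. *For the matrix (8), almost surely, for all $t>0$,*
$$\mathrm P\big(d\,\|\mu_{M_d}-\Psi(\bar\mu_d)\|_K>t\ \big|\ X\big)\le Cd\,e^{-ct^2/\ell}.$$
*The same bound holds for $\|\tilde\mu_{|M_d|}-\Psi(\bar\mu_d^{\,\mathrm s})\|_K$ and the matrix (9).*

Local laws such as those of Knowles and Yin (2017) require regularity of the weights $x_i$, which is not available here. We add the terms one at a time, as Marchenko and Pastur (1967) did, and follow the resolvent along a characteristic. For the use of characteristics in local laws, see Huang and Landon (2019), von Soosten and Warzel (2019) and, for covariance matrices, Ma and Misiakiewicz (2026).

We treat both models together. In the Hermitian model, put $r=1$, $W_i=u_i$ and $\Xi_i=x_i$. In the other one, put $r=2$ and
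$$W_i=\frac1{\sqrt2}\begin{pmatrix}u_i&u_i\\v_i&-v_i\end{pmatrix},\qquad\Xi_i=\operatorname{diag}(x_i,-x_i).$$
Let $D=rd$, $\operatorname{tr}=\frac1D\operatorname{Tr}$ and $H_j=\sum_{i\le j}W_i\Xi_iW_i^*$. When $r=2$, the matrix $H_j$ has zero diagonal blocks and upper right block $\sum_{i\le j}x_iu_iv_i^*$. Its spectral distribution is then the symmetrized singular value distribution of this block.

*Reduction to finite sums.* It suffices to prove, for arbitrary deterministic nonzero $x_1,\dots,x_p$, that
$$\mathrm P\big(d\,\|\mu_{H_p}-\nu\|_K>t\big)\le Cd\,e^{-ct^2/\ell}.\tag{12}$$
Here $\nu$ is the image under $\Psi$ of the compound Poisson distribution whose jump measure gives mass $1/D$ to each eigenvalue of each $\Xi_i$.

Indeed, fix $X$ and $d$. Keep the $q$ largest jumps, and add $q$ pairs of weights $\pm\sigma\sqrt{d/(2q)}$. When $r=1$, shift both measures by $(X_d-\sum_{i\le q}x_i)/d$. As $q\to\infty$, the matrices converge in law to (8) or (9), by the central limit theorem. The measures $\nu$ converge weakly to $\Psi(\bar\mu_d)$ or $\Psi(\bar\mu_d^{\,\mathrm s})$. Since $\|\cdot\|_K$ is weakly lower semicontinuous, (12) passes to the limit.

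Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

LEMMA 3.2. *Let $T$ be a function of $H_{j-1}$ in the sense of functional calculus. Let $\xi$ be the real or imaginary part of an entry of $W_j^*TW_j-(\operatorname{tr}T)I_r$. Then, given $H_{j-1}$,*
$$\mathbb Ee^{\lambda\xi}\le\exp\big(C\lambda^2\|T\|_2^2/D^2\big)\qquad\text{for }|\lambda|\le cD/\|T\|.$$

PROOF. When $r=2$, the two diagonal blocks of $T$ have the same trace. So in both cases $\xi$ is a sum of boundedly many terms of two kinds. The first kind is $\langle u,T'u\rangle$, with $T'$ Hermitian and traceless. The second is $\Re\langle u,T'v\rangle$. In each term, both norms of $T'$ are at most $C$ times those of $T$.

Write $u=g/|g|$ with $g$ a standard complex Gaussian vector, and similarly for $v$. Jensen's inequality, applied to the lengths, bounds the two Laplace transforms by
$$\det(1-\lambda T'/d)^{-1}\qquad\text{and}\qquad\det\big(1-\lambda^2T'^*T'/(4c_d^2)\big)^{-1},$$
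where $c_d=(\mathbb E|g|)^2\ge d/2$. Hölder's inequality concludes the proof. □

**3.2. Proof of Proposition 3.1.** We use a small constant $\alpha$ and a large constant $C_0$, both chosen below. The implied constants do not depend on them.

*The characteristic.* Fix $x$ with $\nu(\{x\})=0$, and a number $n_*$ with $C_0\ell\le n_*<D$. The function $\eta\mapsto\eta\,\Im m_\nu(x+i\eta)$ increases from $0$ to $1$. So we can choose $z=x+i\eta$ such that $m=m_\nu(z)$ satisfies $D\eta\,\Im m=n_*$. After a dilation, we may assume $\Im m=1$. Put
$$K_j=\Xi_j(1+m\Xi_j)^{-1},\qquad z_j=-\frac1m+\frac1D\sum_{i\le j}\operatorname{Tr}K_i,\qquad n_j=D\,\Im z_j.$$
By (2), $z_p=z$. Moreover $n_0\le D$, $n_p=n_*$, and $n_{j-1}-n_j=\beta_j^2$, where $\beta_j=\|K_j\|_2\le\sqrt2$. With $w_j=\beta_j^2/n_{j-1}$, we get
$$\sum_jw_j\le\ell,\qquad\sum_j\frac{w_j}{n_{j-1}}\le\frac1{n_*}.\tag{13}$$
We follow the two quantities
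$$e_j=n_j\big(\operatorname{tr}(H_j-z_j)^{-1}-m\big),$$
$$f_j=\Im\Big\{\operatorname{Tr}\log(H_j-z_j)+D\log m-\sum_{i\le j}\operatorname{Tr}\big[\log(1+m\Xi_i)-mK_i\big]\Big\}.$$
They vanish for $j=0$. By (5), $f_p=\pi D\,(F_\nu-F_{\mu_{H_p}})(z)$.

*One step.* Condition on the first $j-1$ terms, and suppose that $e=e_{j-1}$ satisfies $|e|\le\alpha n_*$. Write $n=n_{j-1}$ and $R=(H_{j-1}-z_j)^{-1}$. We drop the index $j$ from $K,W,\Xi,\beta,w$.

We have $|z_j-z_{j-1}|\le\sqrt2\beta/D$, while $\Im z_{j-1}=n/D$. Also $\Im\operatorname{tr}(H_{j-1}-z_{j-1})^{-1}\le2$. Comparing the resolvents at $z_{j-1}$ and $z_j$ gives
$$\|R\|\le CD/n,\qquad\operatorname{tr}R^*R\le CD/n,\tag{14}$$
and
$$\tilde e:=\operatorname{tr}R-m=\frac en+\frac{\operatorname{Tr}K}D\operatorname{tr}R^2+O\Big(\frac{\beta^2}{n^2}\Big)=\frac en+O\Big(\frac\beta n\Big).\tag{15}$$
Let $q=\Im z_j\cdot\operatorname{tr}R^2$, so that $|q|\le\Im\operatorname{tr}R\le1+|\tilde e|$. Define
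$$A=K(W^*RW-\operatorname{tr}R),\qquad A'=\Im z_j\cdot K(W^*R^2W-\operatorname{tr}R^2),$$
and put $E=A+\tilde eK$ and $Y=\|A\|+\|A'\|$. Then $1+\Xi W^*RW=(1+m\Xi)(1+E)$. The resolvent formula for a perturbation of rank $r$, together with (15), gives
$$e_j=(1-w)e+q\operatorname{Tr}K-\operatorname{Tr}\big[(1+E)^{-1}(qK+A')\big]+O(w).\tag{16}$$

Suppose first that $Y\le1/4$, so that $\|E\|\le1/2$. Moving $z_{j-1}$ to $z_j$ changes $\operatorname{Tr}\log(H_{j-1}-\cdot)$ by $-(m+\tilde e)\operatorname{Tr}K+O(w)$. Adding $W\Xi W^*$ then changes it by
$$\operatorname{Tr}\log(1+m\Xi)+\operatorname{Tr}\log(1+E).$$
To check the branch, note that $\det(1+s\Xi P)$ has no zero on the convex set $\{0\le s\le1,\ \Im P>0\}$. Take its continuous logarithm vanishing at $s=0$, and follow it at $s=1$ along the segment from $P=mI_r$ to $P=W^*RW$.

Now expand (16) and the logarithm to first order in $E$. The term $q\tilde e\operatorname{Tr}K^2$ which arises in (16) equals $a'e+O(w+w|e|^2/n)$, with $|a'|\le w$. Thus
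$$e_j=ae+\operatorname{Tr}(qAK-A')+O(\rho),\qquad f_j=f_{j-1}+\Im\operatorname{Tr}A+O(\rho),\tag{17}$$
where $a=1-w+a'$ depends only on the past, $|a|\le1$, and
$$\rho=w\,(1+|e|^2/n)+\min(Y,Y^2).$$
Formulas (17) also hold when $Y>1/4$. Indeed, the rank inequality shows that $e_j-e$ and $f_j-f_{j-1}$ are always $O(1)$, and $ae-e=O(1)$.

*Exponential moments.* Let $\xi$ be a real linear form in $(A,A')$ with bounded coefficients. By Lemma 3.2 and (14),
$$\mathbb Ee^{\lambda\xi}\le e^{C\lambda^2w}\qquad\text{for }|\lambda|\le cn/\beta.$$
It follows that
$$\mathrm P\big(\min(Y,Y^2)>t\big)\le C\exp\big\{-c\min\big(t/w,\ \max(t,\sqrt t\,)\,n/\beta\big)\big\}.$$
The minimum in the exponent is at least $tn/2$, and also at least $\min(t/w,\sqrt{t/w})$. Integrating the tail, we obtain
$$\mathbb Ee^{\lambda\min(Y,Y^2)}\le1+C\lambda w\qquad\text{for }0\le\lambda\le cn.$$

For complex $\zeta$, let $\Phi(\zeta)=\frac1{2\pi}\int_0^{2\pi}\exp(\lambda\Re(e^{i\theta}\zeta))\,\mathrm d\theta$. This is an increasing function of $|\zeta|$, and $\Phi(\zeta)\ge\frac13e^{\lambda|\zeta|/2}$. By (17) and the Cauchy–Schwarz inequality, for $0\le\lambda\le cn_*$,
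$$\mathbb E[\Phi(e_j)\mid\text{past}]\le\Phi(e_{j-1})\exp\big\{C\lambda w_j\big(1+\lambda+\alpha^2n_*^2/n_{j-1}\big)\big\}.$$
The same inequality holds for $f_j$.

Let $J$ be the first index with $|e_j|>\alpha n_*$, and $J=p$ if there is none. By (13), the expectations of $\Phi(e_J)$ and $\Phi(f_J)$ are at most $\exp\{C\lambda(\ell+\lambda\ell+\alpha^2n_*)\}$. Choose $\alpha$ small, then $C_0$ large, and then $\lambda$ equal to a small multiple of $n_*/\ell$. Markov's inequality shows that
$$|e_p|\le\alpha n_*\quad\text{and}\quad|f_p|\le\alpha n_*$$
outside an event of probability at most $6e^{-cn_*^2/\ell}$.

*Return to the real line.* Every probability measure $\nu'$ satisfies
$$\Big|\nu'((-\infty,x])-F_{\nu'}(z)+\frac\eta\pi\Re m_{\nu'}(z)\Big|\le C\eta\,\Im m_{\nu'}(z),$$
as one checks on Dirac measures. So, outside the same event, the distribution functions of $\mu_{H_p}$ and $\nu$ differ at $x$ by at most $Cn_*/D$. This is trivial for $n_*\ge D$.

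By approximation, the probability bound extends to every $x$ and to left limits. A union bound over the quantiles of $\nu$ of orders $j/d$ gives (12) for $t\ge C\ell$. For smaller $t$, (12) is trivial once $c$ is small enough. □

## 4. The large deviation principle.

**4.1. Statement of the theorem.** Put $I_\mu(\Psi(\mu'))=\mathcal H(\mu'|\mu)$, and put $I_\mu(\nu)=\infty$ if $\nu$ is not $\boxplus$-infinitely divisible.

THEOREM 4.1. *Let $\mu$ be any $*$-infinitely divisible distribution, and let $M_d$ have distribution $\mathbb P_d^\mu$. The level sets of $I_\mu$ are compact for $\|\cdot\|_K$. For every set $\mathcal A$ of probability measures which is Borel for the weak topology,*
$$-\inf_{\mathcal A^\circ}I_\mu\le\liminf_{d\to\infty}\frac1d\log\mathrm P(\mu_{M_d}\in\mathcal A)\le\limsup_{d\to\infty}\frac1d\log\mathrm P(\mu_{M_d}\in\mathcal A)\le-\inf_{\overline{\mathcal A}}I_\mu,$$
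*where the interior and the closure are taken for $\|\cdot\|_K$.*

REMARK. The function $I_\mu$ vanishes only at $\Psi(\mu)$. It is finite at other points unless $\mu$ is a Dirac measure, so $d$ is the true speed. For $\mu=N(0,1)$, it is finite only on the translates of the semicircle distribution, and a translation by $a$ costs $a^2/2$. For the Poisson distribution $\mathcal P(\lambda)$, it is finite only on the Marchenko–Pastur distributions, and the parameter $\lambda'$ costs $\lambda'\log(\lambda'/\lambda)-\lambda'+\lambda$.

**4.2. Large deviations of $\bar\mu_d$.** The following proposition is of a classical kind; compare Léonard (2000). We prove it in the topologies that we need.

PROPOSITION 4.2. *The distributions $\bar\mu_d$ satisfy a large deviation principle for the weak topology, with speed $d$ and good rate function $\mathcal H(\cdot|\mu)$. If $\mu$ is of finite type, so do the measures $\bar L_d$ in the space of finite measures on $\mathbb R$, with rate function $\mathcal H(\cdot|L)$.*

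PROOF. We work with $(\bar\gamma_d,\bar G_d)$, where $\bar G_d=\sigma^2\delta_0+\chi\bar L_d$. For $\theta$ real and $\phi$ bounded and Borel, (10) gives
$$\frac1d\log\mathbb E\exp\Big\{d\Big[\theta(\bar\gamma_d-\gamma)+\int\phi\,\mathrm d(\bar G_d-G)\Big]\Big\}=\Gamma(\theta\sigma,\theta\tau+\phi\chi)<\infty.$$
Hence $\bar\gamma_d$ and $\bar G_d(\mathbb R)$ are exponentially tight. Taking $\phi=j^2\mathbf 1_{|t|>T_j}$ with $T_j$ large enough, we get
$$\mathrm P\big(\bar G_d(|t|>T_j)>1/j\big)\le e^{-d(j-1)}\qquad(j\ge1).$$
So the pair is exponentially tight.

We now apply Corollary 4.6.14 of Dembo and Zeitouni (1998). It concerns an exponentially tight sequence in a locally convex Hausdorff space, whose limiting logarithmic Laplace transform is finite and Gateaux differentiable. Such a sequence satisfies the large deviation principle, with the Legendre transform as good rate function. Here the rate function is
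$$\sup_{\theta\in\mathbb R,\ \phi\in C_b(\mathbb R)}\Big\{\theta(\gamma'-\gamma)+\int\phi\,\mathrm d(G'-G)-\Gamma(\theta\sigma,\theta\tau+\phi\chi)\Big\}.$$

By bounded approximation $(G+G')$-almost everywhere, we may allow all bounded Borel $\phi$. Multiples of $\mathbf 1_{\{0\}}$ show that the supremum is infinite unless $\sigma'=\sigma$. Taking $\theta=0$ and $\phi$ vanishing near $0$, we see from (7) that it is at least $\mathcal H(L'|L)$.

Suppose that $\sigma'=\sigma$ and $\mathcal H(L'|L)<\infty$. With $g=\theta\tau+\phi\chi$, the expression in braces becomes
$$\theta\Big(\gamma'-\gamma-\int\tau(f-1)\,\mathrm dL\Big)-\frac{\sigma^2\theta^2}2+\int\big[g(f-1)-(e^g-1-g)\big]\mathrm dL.$$
For fixed $\theta$, we may take $g=\theta\tau$ in a small neighborhood of $0$, and $g$ equal to any bounded function elsewhere. By (7), the supremum of the last integral is $\mathcal H(L'|L)$. Optimizing in $\theta$ gives $\mathcal H(\mu'|\mu)$.

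For $\bar L_d$, the same proof applies with $\theta=0$ and with $\chi$ replaced by $1$. □

**4.3. Proof of Theorem 4.1.** We first prove the statement for $\Psi(\bar\mu_d)$. Recall that a large deviation principle can be restricted to any Borel subspace which has full probability and contains all points of finite rate.

Suppose that $\mu$ is not of finite type. Then almost surely $\bar\mu_d$ is not of finite type. Neither is any $\mu'$ with $\mathcal H(\mu'|\mu)<\infty$, because $f\log f-f+1\ge1-e^{-1}-f$. On the subspace of distributions which are not of finite type, $\Psi$ takes atomless values, by Lemma 1.2. It is therefore continuous on this subspace, from the weak topology to $\|\cdot\|_K$.

Suppose that $\mu$ is of finite type. Then $\bar\mu_d$, and every $\mu'$ of finite rate, is of finite type with the same shift $b$. We use the principle for $\bar L_d$, restricted to the measures $L'$ with $L'(\{0\})=0$. The map $L'\mapsto\Psi(\mu')$ is weakly continuous. By Lemma 1.2, the mass of the only possible atom $b$ is continuous too. So this map is again continuous for $\|\cdot\|_K$.

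In both cases, the contraction principle gives the statement for $\Psi(\bar\mu_d)$, including the compactness of the level sets.

By Proposition 3.1, for every $\delta>0$,
$$\frac1d\log\mathrm P\big(\|\mu_{M_d}-\Psi(\bar\mu_d)\|_K>\delta\big)\longrightarrow-\infty.$$
The lower bound for $\mu_{M_d}$ follows by considering balls contained in $\mathcal A$. For the upper bound, consider the closed $\delta$-neighborhood of $\mathcal A$. Since the level sets are compact, the infimum of $I_\mu$ over this neighborhood tends to $\inf_{\overline{\mathcal A}}I_\mu$ as $\delta\to0$. □

## 5. The optimal exponent, uniformly in $\mu$.

**5.1. Statement of the theorem and scheme of the proof.**

THEOREM 5.1. *For every $\varepsilon_0<1$ there is a constant $C$ with the following property. For all $d\ge1$, all $\varepsilon\in(0,\varepsilon_0]$ and all $*$-infinitely divisible $\mu$, a matrix $M_d$ with distribution $\mathbb P_d^\mu$ satisfies*
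$$\mathrm P\big(\|\mu_{M_d}-\Psi(\mu)\|_K>\varepsilon\big)\le(2+d\varepsilon^2)^C\,e^{-d\,h(\varepsilon)}.$$
*For $\mu=\mathcal P(1)$, this probability is at least $(2+d\varepsilon^2)^{-C}e^{-d\,h(\varepsilon)}$.*

Since $h(\varepsilon)=\sum_{j\ge2}\varepsilon^j/(j(j-1))$, we have $\varepsilon^2/2\le h(\varepsilon)\le\varepsilon^2$. A universal bound $C_ce^{-cd\varepsilon^2}$ therefore holds for every $c<1/2$ and for no $c>1/2$.

COROLLARY 5.2. *For all $*$-infinitely divisible distributions $\mu$ and $\mu'$,*
$$\mathcal H(\mu'|\mu)\ge h\big(\|\Psi(\mu')-\Psi(\mu)\|_K\big).$$
*Equality holds for $\mu=\mathcal P(1)$ and $\mu'=\mathcal P(1-\varepsilon)$.*

PROOF. Compare Theorem 5.1 with the lower bound of Theorem 4.1 for the open sets $\{\nu:\|\nu-\Psi(\mu)\|_K>\varepsilon\}$. In the example, the entropy is $h(\varepsilon)$, and the distribution functions differ by $\varepsilon$ at $0$. □

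From now on we put
$$\kappa=h'(\varepsilon)=-\log(1-\varepsilon),\qquad\text{so that}\quad\kappa\varepsilon-h(\varepsilon)=\kappa-\varepsilon.$$
The proof of the upper bound has three steps.

1. A maximum principle shows that a deviation of $\Psi(\bar\mu_d)$ forces one of the likelihood ratios $Z(\kappa\mathbf k_m)$ to be at least $e^{dh(\varepsilon)}$.
2. We bound the expected supremum of these ratios.
3. We return to the matrix by Proposition 3.1.

**5.2. A maximum principle.**

LEMMA 5.3. *Let $0<a_0<b_0<1$ satisfy $b_0-a_0>1-\varepsilon/\kappa$, and put $\Delta=\cot\pi a_0-\cot\pi b_0$. Then $\Delta\ge\kappa/(2\pi)$. Moreover, if $0<a<1$, $0<b\le b_0$ and $\cot\pi a-\cot\pi b\ge\Delta$, then*
$$e^{-\kappa b}-1\le-\kappa a\qquad\text{and}\qquad e^{\kappa a}-1\le\kappa b.$$

PROOF. For $0<b<1$, let
$$A(b)=\frac{1-e^{-\kappa b}}\kappa,\qquad\Theta(b)=\cot\pi A(b)-\cot\pi b.$$
We have $e^{-\kappa b/2}\le A(b)/b\le1$. By concavity of the sine, $\sin\pi A(b)\ge e^{-\kappa b/2}\sin\pi b$. Hence
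$$\Theta'(b)=\frac\pi{\sin^2\pi b}-\frac{\pi e^{-\kappa b}}{\sin^2\pi A(b)}\ge0.$$
Also $\Theta(0+)=\kappa/(2\pi)$.

The function $b-A(b)$ increases to $1-\varepsilon/\kappa$, so $a_0<A(b_0)$. Therefore $\Delta>\Theta(b_0)\ge\Theta(b)\ge\kappa/(2\pi)$. It follows that $a<A(b)$, which is the first inequality. The second follows from $\kappa b\ge-\log(1-\kappa a)\ge e^{\kappa a}-1$. □

PROPOSITION 5.4. *Let $\mu,\mu'$ be $*$-infinitely divisible, and let $0<s_0<1$. Suppose that $F^{\mu'}-F^\mu>\varepsilon$ at some $z_0\in\mathbb C^+$, and that $F^{\mu'^{*s_0}}-F^{\mu^{*s_0}}\le\varepsilon/2$ on $\mathbb C^+$. Then there are $s>s_0$ and $z\in\mathbb C^+$ such that $m'=m^{\mu'^{*s}}(z)$ satisfies*
$$\kappa\big(\Lambda_{\mu'}(m')-\Lambda_\mu(m')\big)-\Gamma(\kappa\mathbf k_{m'})\ge h(\varepsilon).$$
*Here $\Gamma$ and $\mathbf k_{m'}$ refer to the triplet of $\mu$.*

PROOF. For $s\ge s_0$ and $\Im z\ge\Im z_0$, let
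$$J(s,z)=\kappa\big(F^{\mu'^{*s}}(z)-F^{\mu^{*s}}(z)\big)-s\,h(\varepsilon).$$
Then $J(1,z_0)>\kappa-\varepsilon>0$. On the other hand, $J(s_0,\cdot)\le\kappa\varepsilon/2\le\kappa-\varepsilon$, because $\kappa\ge\varepsilon/(1-\varepsilon/2)$. The function $J$ is negative for large $s$. For bounded $s$, tightness shows that the difference of the two functions $F$ tends uniformly to $0$ as $|z|\to\infty$. So $J$ attains its maximum at a point $(s,z)$ with $s>s_0$.

Let $m=m^{\mu^{*s}}(z)$ and $m'=m^{\mu'^{*s}}(z)$, with arguments $\theta$ and $\theta'$. At the maximum, $\partial_xJ=0$, $\partial_\eta J\le0$ and $\partial_sJ=0$. By (1) and (6), these conditions read
$$\Im m'=\Im m,\qquad\Re m'\le\Re m,\qquad\kappa\big(\Lambda_{\mu'}(m')-\Lambda_\mu(m)\big)=h(\varepsilon).\tag{18}$$
Inserting them in (5), we obtain
$$\kappa-\varepsilon<J(s,z)=\frac\kappa\pi\big(\theta'-\theta+\Im z\cdot\Re(m'-m)\big)\le\frac\kappa\pi(\theta'-\theta).\tag{19}$$

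We claim that
$$e^{\kappa k_{m'}(t)}-1\le\kappa k_m(t)\qquad(t\ne0).\tag{20}$$
Indeed, $\cot\arg(1+tm)=(t^{-1}+\Re m)/\Im m$. So Lemma 5.3 applies, by (19), with $\Delta=\Re(m-m')/\Im m$ and the following choices.

- For $t>0$, take $a=-k_m(t)$, $b=-k_{m'}(t)$, $a_0=\theta/\pi$ and $b_0=\theta'/\pi$.
- For $t<0$, take $a=k_{m'}(t)$, $b=k_m(t)$, $a_0=1-\theta'/\pi$ and $b_0=1-\theta/\pi$.

Since $\Im m=\Im m'$, the drift terms cancel in $\Lambda_\mu(m)-\Lambda_\mu(m')$. Using (20) and $\Delta\ge\kappa/(2\pi)$, we get
$$\kappa\big(\Lambda_\mu(m)-\Lambda_\mu(m')\big)=\frac{\kappa\sigma^2(\Im m)^2}\pi\Delta+\kappa\int(k_m-k_{m'})\,\mathrm dL\ge\Gamma(\kappa\mathbf k_{m'}).\tag{21}$$
Adding the last identity of (18) finishes the proof. □

**5.3. The supremum of the likelihood ratios.** Put $Q_0=72^2$, and choose $T>0$ with $Q_\mu(T)=Q_0$. If there is no such $T$, then $\sigma=0$ and $L(\mathbb R)\le Q_0$, and we put $T=\infty$.

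LEMMA 5.5. *For every $\lambda_0$ there is a constant $C$, independent of $\mu$ and $d$, such that*
$$\mathbb E\sup_{m\in\mathbb C^+,\ |m|<T}Z(\lambda\mathbf k_m)\le(2+d\lambda^2)^C\qquad\text{for }|\lambda|\le\lambda_0.$$

PROOF. After a dilation, $T=1$ or $T=\infty$. Call $t$ *small* if $T=1$ and $|t|\le1/2$, and *large* otherwise. The large values have $L$-mass at most $4Q_0$. Put $n=2+d\lambda^2$. Cutting at quantiles, divide the large values into $p\le Cn$ intervals $I_j$, each of which is a single point or has mass at most $1/n$. Choose $t_j\in I_j$, and put $\delta=1/(pn)$.

Sort the points $m$ into classes according to the integer parts of the numbers $k_m(t_j)/\delta$. If $T=1$, use also the integer parts of $\Re m/\delta$ and $\Im m/\delta$. The level sets of $m\mapsto k_m(t_j)$ lie on straight lines. All these integer parts are thus constant on each face of an arrangement of $O(p/\delta)$ lines. So there are at most $n^C$ classes, and it suffices to treat one of them.

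Fix $m_0$ in the class. Let $\tilde{\mathrm P}$ be the probability with density $Z(\lambda\mathbf k_{m_0})$, and let $\tilde S$ be $S$ recentered under $\tilde{\mathrm P}$. The jump intensity under $\tilde{\mathrm P}$ is at most $e^{\lambda_0}L$. By convexity of $\Gamma$,
$$Z(\lambda\mathbf k_m)\le Z(\lambda\mathbf k_{m_0})\exp\{d\lambda\,\tilde S(\mathbf k_m-\mathbf k_{m_0})\}.\tag{22}$$
We shall show that, on the class,
$$|\tilde S(\mathbf k_m-\mathbf k_{m_0})|\le U_1+U_2+U_3,$$
where the $U_i$ do not depend on $m$ and $\tilde{\mathbb E}e^{3d|\lambda|U_i}\le Cn$. The lemma then follows from (22) and Hölder's inequality.

*The Brownian part and the small jumps.* These are present only if $T=1$. Let $\mathbf e_1=(2\sigma,2t\mathbf 1_{|t|\le1/2})$, and $\mathbf e_j=(0,(2t)^j\mathbf 1_{|t|\le1/2})$ for $j\ge2$. Expand $\log(1+tm)$ in a power series and use $|m^j-m_0^j|\le2j\delta$. This bounds their contribution by
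$$U_1=\delta\sum_{j\ge1}2^{-j}|\tilde S(\mathbf e_j)|.$$
The functions in the $\mathbf e_j$ are bounded by $\min(1,2|t|)$, and $Q_\mu(1)=Q_0$. By convexity, $\tilde{\mathbb E}e^{3d|\lambda|U_1}\le2e^{Cd\lambda^2\delta^2}\le C$.

*The large jumps.* Let $g=k_m-k_{m_0}$, so that $|g(t_j)|\le\delta$ and $\int_{\mathbb R}|g'|\le2$. On $I_j$, write $g(t)=g(t_j)+\int_{t_j}^tg'$. The constant terms contribute at most
$$U_2=\frac1{pn}\sum_j|\tilde S(\mathbf 1_{I_j})|,$$
and convexity again gives $\tilde{\mathbb E}e^{3d|\lambda|U_2}\le C$.

By Fubini's theorem, the remaining terms contribute at most
$$U_3=2\max_j\sup_I|\tilde S(\mathbf 1_I)|.$$
Here $I_j$ runs over the intervals which are not points, and $I$ runs over the initial and final segments of $I_j$. Along each of these monotone families, $\tilde S(\mathbf 1_I)$ is a martingale. Doob's inequality and $L(I_j)\le1/n$ give
$$\tilde{\mathbb E}e^{3d|\lambda|U_3}\le Cp\,e^{Cd\lambda^2/n}\le Cn.\qquad\square$$

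**5.4. Proof of Theorem 5.1.** Constants may now depend on $\varepsilon_0$. Note that $\kappa\le C\varepsilon$.

*The upper bound for $\Psi(\bar\mu_d)$.* Let $\Omega$ be the event on which the following two conditions hold.

(i) $Q_{\bar\mu_d}(T)\ge Q_0/2$. This condition is omitted if $T=\infty$.

(ii) $S(\lambda\mathbf k_m)-\Gamma(\lambda\mathbf k_m)<h(\varepsilon)$ for all $|m|<T$ and all $\lambda\in\{\kappa,\pm\varepsilon/144\}$.

Apply (10) to $g=-\frac12\min(1,t^2T^2)$, for which $\Gamma(0,g)\le Q_0/8$. This shows that (i) fails with probability at most $e^{-dQ_0/8}$. With Lemma 5.5 and Markov's inequality, we get
$$\mathrm P(\Omega^c)\le(2+d\varepsilon^2)^Ce^{-dh(\varepsilon)}.$$

Work on $\Omega$, and put $s_0=9/Q_0$. By (i) and (4), for $s\ge s_0$ and $0\le y\le1$,
$$|m^{\mu_{s,y}}|<T\ \text{ on }\mathbb C^+,\qquad\text{where }\mu_{s,y}=\mu^{*s(1-y)}*\bar\mu_d^{\,*sy}.\tag{23}$$
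For $|m|<T$ and $\lambda=\pm\varepsilon/144$, we have $\Gamma(\lambda\mathbf k_m)\le4\lambda^2Q_0=\varepsilon^2$. So (ii) gives $|S(\mathbf k_m)|\le288\,\varepsilon$. Integrate (6) in $y$ at $s=s_0$, using (11) and (23). This yields
$$\big|F^{\bar\mu_d^{*s_0}}-F^{\mu^{*s_0}}\big|\le288\,s_0\varepsilon=\varepsilon/2.$$

Suppose that $F^{\bar\mu_d}-F^\mu$ exceeded $\varepsilon$ somewhere. Proposition 5.4 and (11) would give a point $m'$ with $S(\kappa\mathbf k_{m'})-\Gamma(\kappa\mathbf k_{m'})\ge h(\varepsilon)$. By (23), $|m'|<T$, which contradicts (ii). Hence $F^{\bar\mu_d}-F^\mu\le\varepsilon$ on $\Omega$.

Let $\Im z\to0$, and apply the same argument to $-X$. We find that $U=\|\Psi(\bar\mu_d)-\Psi(\mu)\|_K$ satisfies
$$\mathrm P(U>\varepsilon)\le(2+d\varepsilon^2)^Ce^{-dh(\varepsilon)}.\tag{24}$$

*The upper bound for the matrix.* By (24) and the convexity of $h$, for all $t\ge0$,
$$\mathrm P(U>\varepsilon-t/d)\le(2+d\varepsilon^2)^Ce^{-dh(\varepsilon)+\kappa t}.$$
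For $t\ge d\varepsilon$ this holds because the right side is at least $1$.

By Proposition 3.1, given $X$, the variable $d\|\mu_{M_d}-\Psi(\bar\mu_d)\|_K$ is stochastically dominated by $V=C\ell+C\sqrt\ell\,\xi$. Here $\xi$ is independent of $X$ and $\mathrm P(\xi>t)=e^{-t^2}$. Therefore
$$\mathrm P\big(\|\mu_{M_d}-\Psi(\mu)\|_K>\varepsilon\big)\le(2+d\varepsilon^2)^Ce^{-dh(\varepsilon)}\,\mathbb Ee^{\kappa V}.$$
Finally, $\mathbb Ee^{\kappa V}\le Cd^{C\varepsilon}$, and $d^\varepsilon=(d\varepsilon^2)^\varepsilon\varepsilon^{-2\varepsilon}\le3(1+d\varepsilon^2)$. This proves the upper bound.

*The lower bound.* For $\mu=\mathcal P(1)$, the matrix $M_d$ is a sum of $N$ rank-one projections, where $N$ has distribution $\mathcal P(d)$. The measure $\Psi(\mu)$ gives no mass to $(-\infty,0]$. Hence the distance is at least $1-N/d$.

By Stirling's formula,
$$\mathrm P(N=j)\ge c\,d^{-1/2}e^{-dh(1-j/d)}\qquad(0\le j\le d).$$
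Sum this over the $\lceil\min(\sqrt d,1/\varepsilon)\rceil$ largest integers $j<d(1-\varepsilon)$. When $d$ exceeds a constant, these integers are nonnegative and satisfy $dh(1-j/d)\le dh(\varepsilon)+C$. Thus
$$\mathrm P\big(N<d(1-\varepsilon)\big)\ge c\,(1+d\varepsilon^2)^{-1/2}e^{-dh(\varepsilon)}.$$
For bounded $d$, it is enough to use $\mathrm P(N=0)=e^{-d}$. □

## 6. Study of the non-Hermitian model.

For symmetric measures $\nu$ and $\nu'$, the number $2\|\nu-\nu'\|_K$ is the Kolmogorov distance between their images under $x\mapsto|x|$. So part (b) below concerns the distribution function of the singular values themselves.

THEOREM 6.1. *Let $\mu$ be a symmetric $*$-infinitely divisible distribution, and let $M_d$ have distribution $\mathbb L_d^\mu$.*

(a) *The conclusions of Theorem 4.1 hold for $\tilde\mu_{|M_d|}$, with the rate function equal to $I_\mu$ on symmetric measures and to $\infty$ elsewhere.*

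(b) *For $0<\varepsilon\le\varepsilon_0<1$, with $C$ depending only on $\varepsilon_0$,*
$$\mathrm P\big(2\|\tilde\mu_{|M_d|}-\Psi(\mu)\|_K>\varepsilon\big)\le(2+d\varepsilon^2)^Ce^{-d\,h(\varepsilon)}.$$
*For the compound Poisson distribution with jump measure $\frac12(\delta_1+\delta_{-1})$, this probability is at least $(2+d\varepsilon^2)^{-C}e^{-d\,h(\varepsilon)}$.*

PROOF. (a) Symmetrization of the triplet is a continuous map of each of the two spaces used in Section 4.3 into itself. The function $\mathcal H(\cdot|\mu)$ is convex in the triplet, being a Legendre transform, and it is invariant under reflection. So symmetrization does not increase it. The contraction principle gives the assertion for $\Psi(\bar\mu_d^{\,\mathrm s})$. Proposition 3.1 transfers it to $\tilde\mu_{|M_d|}$, as before.

(b) Put
$$g_m(t)=k_m(t)+k_m(-t)=-\frac1\pi\arg(1-t^2m^2).$$
Then $2(\Lambda_{\bar\mu_d^{\,\mathrm s}}-\Lambda_\mu)(m)=S(g_m)$. We repeat Section 5 with $2F$, $2\Lambda$, $(0,g_m)$ and $\bar\mu_d^{\,\mathrm s}$ in place of $F$, $\Lambda$, $\mathbf k_m$ and $\bar\mu_d$.

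*Proposition 5.4 for symmetric $\mu,\mu'$.* The maximum point is obtained as before. Inequality (19) becomes $2(\theta'-\theta)/\pi>1-\varepsilon/\kappa$, so that $\Re m'<\Re m$. For a symmetric triplet, (2) reads
$$1+zm=-\sigma^2m^2-\int\frac{t^2m^2}{1-t^2m^2}\,\mathrm dL(t).$$
Taking imaginary parts shows that $\Re m$ has the sign of $-\Re z$. The same is true of $\Re m'$. So these two numbers are nonzero and have the same sign.

The function $g_m$ has the sign of $\Re m$. Its modulus increases with $|t|$ to $|1-2\theta/\pi|$, and
$$\cot\pi|g_m(t)|=\frac{t^{-2}-\Re(m^2)}{2\,\Im m\,|\Re m|}.$$
We make the following choices in Lemma 5.3.

- If $\Re m'<\Re m<0$, take $a=-g_m(t)$ and $b=-g_{m'}(t)$.
- If $0<\Re m'<\Re m$, take $a=g_{m'}(t)$ and $b=g_m(t)$.

In both cases let $a_0,b_0$ be the limits as $|t|\to\infty$, so that $b_0-a_0=2(\theta'-\theta)/\pi$. The coefficient of $t^{-2}$ in $\cot\pi a-\cot\pi b$ is positive. Hence the lemma applies and gives $e^{\kappa g_{m'}}-1\le\kappa g_m$. The Gaussian term in the middle of (21) is nonnegative, and $\Gamma(0,\kappa g_{m'})$ has no Gaussian term. This proves the analogue of the proposition.

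*Lemma 5.5.* We sort the points $m$ by the integer parts of the numbers $k_m(-t_j)/\delta$ as well. Only even powers occur in the series, and the bounds $U_i$ are at most doubled.

*Conclusion.* The estimate $\Gamma(0,\lambda g_m)\le4\lambda^2Q_0$ holds for $|m|<T$ and $|\lambda|\le1$, and $Q_{\bar\mu_d^{\,\mathrm s}}=Q_{\bar\mu_d}$. So the proof of the upper bound in Section 5.4 applies unchanged.

In the example, $M_d$ has rank at most $N$, where $N$ has distribution $\mathcal P(d)$. By Lemma 1.2, $\Psi(\mu)$ has no atom. Hence $2\|\tilde\mu_{|M_d|}-\Psi(\mu)\|_K\ge1-N/d$, and the lower bound follows as in Section 5.4. □

As in Corollary 5.2, it follows that $\mathcal H(\mu'|\mu)\ge h(2\|\Psi(\mu')-\Psi(\mu)\|_K)$ for symmetric $\mu$ and $\mu'$.
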